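# Intermediate Macdonald polynomials as matrix spherical functions: a proof of the Meereboer–Schlösser conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noumi identified the zonal spherical functions on the quantum analogues of GL(n)/SO(n) and GL(2n)/Sp(2n) with symmetric Macdonald polynomials. We prove a matrix-valued extension, in every rank, for these two spaces and for three further types of quantum symmetric space. On the torus, every entry of the spherical function is expressed through one intermediate (partially symmetric) Macdonald polynomial. With a classification of the relevant K-types, this settles all remaining cases of a conjecture of Meereboer and Schlösser.

## 1. Introduction

**Known results.** Noumi [N] realized the symmetric Macdonald polynomials of type A with parameters $(q^4,q^2)$ and $(q^2,q^4)$ as quantum zonal spherical functions. Letzter [L2] extended this to all standard quantum symmetric pairs with reduced restricted root system. Non-reduced systems, non-standard parameters and nontrivial characters are treated by Meereboer [Me] and Schlösser [S2], and type FII by Han [H]. These results, like the vector-valued constructions of [EK] and [OS], are described by symmetric polynomials.

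Meereboer and Schlösser [MS] developed the theory of matrix spherical functions for quantum commutative triples $(U,B,\gamma)$. Here $\gamma$ is a simple module of the coideal subalgebra $B$ that occurs at most once in each simple $U$-module. The restricted Weyl group $W=N_K(\mathfrak a)/M$ acts on the $M$-types of the classical limit of $\gamma$.

> **Conjecture** [MS, §1.2]. Suppose that this action is transitive and that a stabilizer is a parabolic subgroup $W_J$. Then the $(-\rho)$-shifted restrictions of the spherical functions of type $\gamma$ can be identified with the $W_J$-invariant Laurent polynomials, in such a way that the elementary spherical functions become intermediate Macdonald polynomials.

They prove this when there is a single $M$-type, so that $W_J=W$. For $W_J\ne W$ they prove it in rank one and for three examples of restricted type $A_2$. The classical versions of those three examples are due to van Pruijssen [vP].

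**New results.** Theorem 1 computes the spherical functions for a class of minuscule modules, uniformly and in every rank. It gives all matrix entries on the torus and an explicit identification map. Theorem 2 shows that this class contains every triple in the conjecture with $W_J\neq W$. The conjecture follows.

**Method and credit.** The zonal theorem of Noumi and Letzter is an input. The trace pairing of §4, and the strategy of comparing orthogonality relations, come from [MS]. The main new step is to pair an arbitrary spherical function with two minimal ones on each rank-one subalgebra. This gives Hecke exchange relations between its entries, of the kind familiar from the quantum affine KZ equations [St]. These relations turn the trace pairing into the non-symmetric Macdonald pairing.

## 2. Setting and statements

### 2.1. Quantum symmetric pairs

Let $\Bbbk$ be the algebraic closure of $\mathbb C(q)$ inside the field of Puiseux series in $q^{-1}$. Fix an irreducible symmetric pair $(\mathfrak g,\mathfrak k)$ with Satake diagram $(I=I_\bullet\sqcup I_\circ,\tau)$. Let $X$ be the weight lattice of $\mathfrak g$, with short roots of squared length 2. Let $\rho$ and $\rho_\bullet$ be the half-sums of positive roots for $I$ and $I_\bullet$. Put
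$$\theta=-w_\bullet\tau,\qquad \hat\xi=\xi-\theta\xi\quad(\xi\in X).$$

The quantum group $U$ has generators $E_i,F_i,K_h$ $(h\in X)$. The $K_h$ are grouplike, and the coproduct sends
$$E_i\mapsto E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad F_i\mapsto F_i\otimes K_{-\alpha_i}+1\otimes F_i .$$
Thus $S^2(u)=K_{-2\rho}uK_{2\rho}$. All $U$-modules are finite-dimensional of type 1, and $L(\lambda)$ is the simple module of highest weight $\lambda$.

Let $U_\bullet$ be the subalgebra for $I_\bullet$. Let $B$ be generated by $U_\bullet$, the $K_h$ with $\theta h=h$, and
$$B_i=F_i+c_iT_{w_\bullet}(E_{\tau i})K_{-\alpha_i}\qquad(i\in I_\circ,\ c_i=c_{\tau i}\in\Bbbk^\times),$$
where $T_{w_\bullet}$ is Lusztig's automorphism. It is a right coideal subalgebra [K].

The nonzero $\hat\alpha$, for $\alpha$ a root, form a root system $R$, which is twice the restricted root system. **In §§2–6 we assume that $R$ is reduced.** Its simple roots are $a_i=\hat\alpha_i$ $(i\in I_\circ)$, and its weight lattice is $\Lambda=(1-\theta)X$. On $\Lambda$, dominance for $R$ and for $\mathfrak g$ agree. We write $\Lambda^+$ for the dominant elements.

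The Weyl group $W$ of $R$ has simple reflections $s_i$ and longest element $w_0$. As usual, we identify it with the group of elements of the Weyl group $W_{\mathfrak g}$ that commute with $\theta$ and permute the $\alpha_j$, $j\in I_\bullet$.

For a finite-dimensional $B$-module $V$, let $\mathcal E(V)$ be the space of *spherical functions*. These are the maps $\Phi:U\to\operatorname{End}V$ whose entries are matrix coefficients and which satisfy $\Phi(bub')=b\,\Phi(u)\,b'$ for $b,b'\in B$. By Peter–Weyl,
$$\mathcal E(V)=\bigoplus_\lambda\mathcal E_\lambda,\qquad \mathcal E_\lambda\cong\operatorname{Hom}_B(L(\lambda),V)\otimes\operatorname{Hom}_B(V,L(\lambda)).$$
Here $\sigma\otimes\iota$ corresponds to $u\mapsto\sigma u\iota$. Elements of $\mathcal E_\lambda$ are called *elementary*. Spherical functions for the trivial module are called *zonal*. They act on $\mathcal E(V)$ by $(\varphi\Phi)(u)=\varphi(u_{(1)})\Phi(u_{(2)})$.

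On $\Bbbk[X]$ put $e^\xi(q^h)=q^{(h,\xi)}$. Let the bar be the $\Bbbk$-linear map $e^\xi\mapsto e^{-\xi}$, and let $\operatorname{ct}$ denote the constant term. For a matrix coefficient $\varphi$, define $\varphi^\natural\in\Bbbk[X]$ by $\varphi^\natural(q^h)=\varphi(K_{h-\rho})$.

### 2.2. Cited results

For $a\in R$ let $\operatorname{mult}(a)$ be the number of roots $\alpha$ with $\hat\alpha=a$. Set
$$q_a=q^{-(a,a)/2},\qquad t_a=q_a^{\operatorname{mult}(a)/2}.$$
Then $t_i:=t_{a_i}=q^{-(\rho,a_i)}$. Define power series in $q^{-1}$, with coefficients in $\mathbb Z[\Lambda]$, by
$$\nabla=\prod_{a\in R}\frac{(e^a;q_a)_\infty}{(t_ae^a;q_a)_\infty},\qquad \Delta=\nabla\prod_{a\in R^+}\frac{1-t_ae^{-a}}{1-e^{-a}}.$$
Put $\langle f,g\rangle=\operatorname{ct}(f\bar g\Delta)$.

Let $P_\mu$ $(\mu\in\Lambda^+)$ be the symmetric Macdonald polynomials for $\nabla$. They are unchanged when all $q_a,t_a$ are inverted. Also $\operatorname{ct}(P_\mu\nabla)=0$ for $\mu\ne0$.

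**Theorem Z** ([N], [L1], [L2, Theorem 8.2]; see [MS], [S2] for these conventions). *The spaces of $B$-invariant vectors in $L(\mu)$ and of $B$-invariant functionals on $L(\mu)$ have dimension one if $\mu\in\Lambda^+$, and are zero otherwise. For $\mu\in\Lambda^+$, the resulting zonal function $\varphi_\mu$ satisfies $\varphi_\mu^\natural\in\Bbbk^\times P_\mu$.*

Let $\mathsf E_\nu$ $(\nu\in\Lambda)$ be the non-symmetric Macdonald polynomials for $\Delta$. Their coefficients lie in $\mathbb Q(q)$, and we write $f^\circ$ for the result of substituting $q\mapsto q^{-1}$ in the coefficients. We use two facts from [M1, §§2.7, 5.2].

* **(M1)** $\mathsf E_\nu$ is $e^\nu$ plus a combination of lower monomials $e^{\nu'}$. For each of these, either $|\nu'|<|\nu|$, or $\nu'$ is obtained from $\nu$ by a sequence of steps $\xi\mapsto s_a\xi$ with $a\in R^+$ and $(\xi,a)<0$.
* **(M2)** $\langle\mathsf E_\nu,\mathsf E_{\nu'}^\circ\rangle=0$ for $\nu\ne\nu'$.

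Let $J$ be a set of simple roots of $R$, with root subsystem $R_J$. Let $\Lambda_J^+$ be the set of $J$-dominant weights. For $\nu\in\Lambda_J^+$, the *intermediate Macdonald polynomial* $P^J_\nu$ is the normalized Hecke symmetrization of $\mathsf E_\nu$ over $W_J$ [S1]. It has the following properties.

* **(M3)** $P^J_\nu$ is $W_J$-invariant, lies in the span of the $\mathsf E_{\nu'}$ with $\nu'\in W_J\nu$, and contains $e^\nu$ with coefficient 1.

We also use the Demazure–Lusztig operators and their inverses:
$$D_i=\frac{(t_i-1)+(1-t_ie^{a_i})s_i}{t_i(1-e^{a_i})},\qquad D_i^{-1}=\frac{(t_i-1)e^{a_i}+(1-t_ie^{a_i})s_i}{1-e^{a_i}}.\tag{1}$$
In these formulas all coefficients stand to the left of $s_i$.

### 2.3. Main results

Call a $U$-module $V=L(\varpi)$ **admissible** if the following hold.

* **(A1)** $V$ is minuscule: $(\eta,\alpha^\vee)\in\{0,\pm1\}$ for all weights $\eta$ and roots $\alpha$.
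* **(A2)** Distinct weights of $V$ are incongruent modulo $\Lambda$.
* **(A3)** The weight $\omega=\hat\varpi$ is minuscule for $R$, and every $\hat\eta$ lies in the orbit $O=W\omega$.

For such $V$, fix weight vectors $v_\eta$. Put
$$J=\{a_i:(\omega,a_i)=0\},\qquad A_J=\Bbbk[\Lambda]^{W_J}.$$
For $\nu\in\Lambda$, let $\lambda(\nu)$ be the dominant weight in $W_{\mathfrak g}(\nu+\theta\varpi)$.

**Theorem 1.** *Let $V$ be admissible, regarded as a $B$-module.*

1. *For each $\Phi\in\mathcal E(V)$ there are $f_y=f_y(\Phi)\in\Bbbk[\Lambda]$, $y\in O$, such that*
$$\Phi(K_{h-\rho})\,v_\eta=q^{(h-\rho,\theta\eta)}f_{\hat\eta}(q^h)\,v_\eta\qquad(h\in X).\tag{2}$$
*They satisfy*
$$f_{s_iy}=D_if_y\ \text{ if }(y,a_i^\vee)=1,\qquad s_if_y=f_y\ \text{ if }(y,a_i^\vee)=0.\tag{3}$$

2. *The maps $\Gamma_+\Phi=f_\omega$ and $\Gamma_-\Phi=w_0f_{w_0\omega}$ are isomorphisms $\mathcal E(V)\to A_J$. For zonal $\varphi$ they satisfy $\Gamma_\pm(\varphi\Phi)=\varphi^\natural\,\Gamma_\pm\Phi$.*

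3. *The map $\nu\mapsto\lambda(\nu)$ is a bijection from $\Lambda_J^+$ onto $\{\lambda:\mathcal E_\lambda\ne0\}$, and*
$$\Gamma_+\mathcal E_{\lambda(\nu)}=\Bbbk\,P^J_\nu,\qquad \Gamma_-\mathcal E_{\lambda(\nu)}=\Bbbk\,(P^J_\nu)^\circ .$$

The trivial module is admissible, and for it the theorem is the Noumi–Letzter identification.

**Theorem 2.** *The modules in the following table are admissible.*

| | $(\mathfrak g,\mathfrak k)$ | $V$ | Type of $R$ | $W_J$ |
|---|---|---|---|---|
| (a) | $(\mathfrak{sl}_n,\mathfrak{so}_n)$, $n\ge3$ | $\bigwedge^r$, $0<r<n/2$ | $A_{n-1}$ | $S_r\times S_{n-r}$ |
| (b) | $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $n\ge2$ | vector | $A_{n-1}$ | $S_{n-1}$ |
| (c) | $(\mathfrak{so}_{2m},\mathfrak{so}_p\oplus\mathfrak{so}_{2m-p})$, $m\ge3$, $p\le m$, $p$ odd | half-spin | $B_p$ ($D_m$ if $p=m$) | $S_p$ |
| (d) | $(\mathfrak e_6,\mathfrak{sp}_8)$ | 27-dimensional | $E_6$ | $W(D_5)$ |
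| (e) | $(\mathfrak g_0\oplus\mathfrak g_0,\mathfrak g_0)$ | $L(\varpi_0)\boxtimes\Bbbk$, $\varpi_0\neq0$ minuscule | that of $\mathfrak g_0$ | $\operatorname{Stab}\varpi_0$ |

*Conversely, take any irreducible symmetric pair, with $R$ reduced or not. Suppose that $(U,B,\gamma)$ satisfies the hypothesis of the conjecture with $W_J\neq W$. Then $\gamma\cong V|_B$ for a module $V$ in the table. Consequently the conjecture is true.*

**Noumi's two spaces.** Write $z_j=e^{\epsilon_j}$ and work modulo the determinant.

* In case (a), put $x_j=z_j^2$. The elementary function belongs to the decreasing rearrangement of $(2\nu_1-1,\dots,2\nu_r-1,2\nu_{r+1},\dots,2\nu_n)$. The map $\Gamma_-$ sends it to a multiple of $P^J_\nu(x;q^4,q^2)$, which is symmetric separately in $x_1,\dots,x_r$ and in $x_{r+1},\dots,x_n$.
* In case (b), put $x_j=z_{2j-1}z_{2j}$. The elementary function belongs to the decreasing rearrangement of $(\nu_1,\nu_1-1,\nu_2,\nu_2,\dots,\nu_n,\nu_n)$. The map $\Gamma_-$ sends it to a multiple of $P^J_\nu(x;q^2,q^4)$, which is symmetric in $x_2,\dots,x_n$.

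For these two families, [MS] covers $n\le3$.

## 3. Restriction to the torus

Let $v_\lambda\in L(\lambda)$ be a highest weight vector. Let $v_\lambda^*$ be the functional giving its coefficient in the weight decomposition. We let $U$ act on $\operatorname{Hom}(L',L)$ by $u\cdot A=u_{(1)}AS(u_{(2)})$.

**Lemma 3.**

1. *We have $Bv_\lambda=L(\lambda)$, and $v_\lambda^*$ is nonzero on every nonzero $B$-submodule of $L(\lambda)$.*
2. *A linear map between $U$-modules is $B$-linear if and only if it is a $B$-invariant vector of the Hom-module. All homogeneous components of such a map have degree in $\Lambda$.*
3. *A spherical function that vanishes on all $K_h$ is zero.*

These facts are known (see [L1], [MS]). We include proofs for completeness.

*Proof.* (1) Choose a total order on $X$, compatible with addition, in which the positive roots are positive. For a $B$-submodule $N$, let $N^+$ be spanned by the highest weight components of its vectors, and $N^-$ by the lowest. Both spaces have dimension $\dim N$ and are stable under $U_\bullet$ and all $K_h$.

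The lowest component of $B_i$ is $F_i$, so $N^-$ is stable under all $F_i$. For $N=Bv_\lambda$ this gives $N^-=L(\lambda)$.

Likewise, $N^+$ is stable under $T_{w_\bullet}(E_i)$ for $i\in I_\circ$. Being $U_\bullet$-stable, it is preserved by Lusztig's operator $T_{w_\bullet}$ on $L(\lambda)$. Hence it is stable under all $E_i$, and it contains $v_\lambda$ if $N\neq0$.

(2) Let $b\in B$, so that $b_{(1)}\in B$. If $A$ is $B$-linear, then $b\cdot A=Ab_{(1)}S(b_{(2)})=\varepsilon(b)A$. If $A$ is invariant, then $bA=(b_{(1)}\cdot A)b_{(2)}=Ab$.

It remains to show that the invariant vector of $L(\mu)$, $\mu\in\Lambda^+$, has all its weights in $\Lambda$. A character of $X/\Lambda$ acts on $L(\mu)$ through the weights. Conjugation by it fixes the $K_h$ and rescales the other generators of $B$, because $\alpha_i\equiv\theta\alpha_i$ modulo $\Lambda$. So it preserves the invariant line. By Theorem Z, the invariant vector has a nonzero component of weight $\mu$. Every such character therefore fixes it, which proves the claim.

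(3) Write $\Phi=\sum\Phi_\lambda\ne0$, and choose $\lambda$ of maximal length with $\Phi_\lambda\ne0$. The coefficient of $q^{(h,\lambda)}$ in $\Phi(K_h)$ is the image of $\Phi_\lambda$ under $\sigma\otimes\iota\mapsto\sigma(v_\lambda)\otimes v_\lambda^*\iota$. By (1), this map is a tensor product of two injections. ∎

From now until §7, $V$ is admissible. Let $V^\theta$ be the minuscule module whose weights are the $\theta\eta$, for $\eta$ a weight of $V$.

**Lemma 4.** *Let $\nu\in\Lambda$, and let $\mu$ be the dominant weight in $W\nu$.*

1. *If $\nu'\in\Lambda$ and $\lambda(\nu')=\lambda(\nu)$, then $\nu'\in W_J\nu$.*
2. *The module $\operatorname{Hom}(V^\theta,L(\lambda(\nu)))$ contains $L(\mu)$. There are nonzero $B$-linear maps in both directions between $V^\theta$ and $L(\lambda(\nu))$.*

*Proof.* Choose $w\in W$ with $w(\nu-\omega/2)$ dominant for $R$. Put $\eta=w\varpi$ and $y=\hat\eta=w\omega$. We have $|(y,a_i^\vee)|\le1$, so integrality shows that $w\nu$ and $w\nu-y$ are both dominant. In particular $w\nu=\mu$. We claim that
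$$\lambda:=w(\nu+\theta\varpi)=\mu+\theta\eta=(\mu-y)+\eta\tag{4}$$
is dominant.

For $j\in I_\bullet$ we have $(\lambda,\alpha_j)=(\varpi,w^{-1}\alpha_j)\ge0$. Now let $i\in I_\circ$. If $(\mu,\alpha_i)>0$ or $(\mu-y,\alpha_i)>0$, then (4) and (A1) give $(\lambda,\alpha_i)\ge0$.

Otherwise $(y,a_i)=0$ and $(\lambda,\alpha_i)=(\eta,\alpha_i)$. If this number were negative, $\eta+\alpha_i$ would be a weight of $V$, and so $y+a_i\in O$. That is impossible, since $|y+a_i|>|y|$. Thus $\lambda=\lambda(\nu)$.

By (4), $\lambda\equiv\eta$ modulo $\Lambda$. By (A2), $\lambda$ therefore determines $\eta$, and hence both $w\omega$ and $w\nu$. The stabilizer of $\omega$ is $W_J$, so (1) follows.

By the tensor product rule for minuscule modules, $L(\lambda)\otimes(V^\theta)^*$ contains $L(\lambda-\theta\eta)=L(\mu)$. Dually, $\operatorname{Hom}(L(\lambda),V^\theta)$ contains $L(-w_0\mu)$. Theorem Z and Lemma 3(2) give (2). ∎

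**Two minimal spherical functions.** Since $\lambda(\omega)=\varpi$, there is a nonzero $B$-linear map $\kappa:V^\theta\to V$. By Lemma 3(2) and (A2), it maps the weight space of weight $\theta\eta$ into $\Bbbk v_\eta$. Its image is thus a nonzero $B$-submodule spanned by weight vectors. By Lemma 3(1), the image contains $v_\varpi$ and equals $V$. So $\kappa$ is an isomorphism, and we obtain two elements of $\mathcal E(V)$:
$$\Pi(u)=u|_V,\qquad \Pi'(u)=\kappa u\kappa^{-1}.$$

**Proof of formula (2).** Let $V[y]$ be the span of the $v_\eta$ with $\hat\eta=y$. The $U_\bullet$-module $V[\omega]=U_\bullet v_\varpi$ is simple. The weights of $V[w\omega]$ are the $w$-images of those of $V[\omega]$, and $w$ permutes the simple roots of $U_\bullet$. So every $V[y]$ is a simple $U_\bullet$-module.

By Lemma 3(2) and (A2), $\Phi(K_h)$ is diagonal. Its entries are $q^{(h,\theta\eta)}g_\eta(q^h)$ with $g_\eta\in\Bbbk[\Lambda]$.

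For $h\in\Lambda$, the element $K_h$ commutes with $U_\bullet$, so $\Phi(K_h)$ is a scalar on each $V[y]$. For these $h$ we also have $(h,\theta\eta)=-(h,\hat\eta)/2$. An element of $\Bbbk[\Lambda]$ is determined by its values at $q^h$, $h\in\Lambda$. Hence $g_\eta$ depends only on $\hat\eta$. Setting $f_{\hat\eta}(q^h)=g_\eta(q^{h-\rho})$ gives (2). ∎

In particular,
$$f_y(\Pi')=1,\qquad f_y(\Pi)=q^{-(\rho,y)}e^y.\tag{5}$$

## 4. The exchange relations

Following [MS], define
$$\Xi(\Phi,\Psi)(u)=\operatorname{tr}\big(\Phi(u_{(1)})\,\Psi(S(u_{(2)})K_{-2\rho})\big).$$

**Lemma 5.** *The function $\Xi(\Phi,\Psi)$ is zonal. If $\Phi\in\mathcal E_\lambda$ and $\Psi\in\mathcal E_{\lambda'}$ with $\lambda\ne\lambda'$, then $\operatorname{ct}(\Xi(\Phi,\Psi)^\natural\nabla)=0$. There is a constant $d\ne0$ such that*
$$\Xi(\Phi,\Psi)^\natural=d\sum_{y\in O}q^{(\rho,y)}f_y(\Phi)\,\overline{f_y(\Psi)}.\tag{6}$$

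*Proof.* Let $\Phi(u)=\sigma u\iota$ and $\Psi(u)=\sigma'u\iota'$, through modules $L$ and $L'$. Then $\Xi(\Phi,\Psi)(u)=\chi(u\cdot\iota\sigma')$, where
$$\chi(A)=\operatorname{tr}_{L'}(\iota'\sigma AK_{-2\rho})\qquad(A\in\operatorname{Hom}(L',L)).$$
The vector $\iota\sigma'$ is $B$-invariant. So is the functional $\chi$, because for $b\in B$,
$$\chi(b\cdot A)=\operatorname{tr}\big(\iota'\sigma A\,S(b_{(2)})K_{-2\rho}b_{(1)}\big)=\operatorname{tr}\big(\iota'\sigma A\,S(b_{(2)})S^2(b_{(1)})K_{-2\rho}\big)=\varepsilon(b)\chi(A).$$
Thus $\Xi(\Phi,\Psi)$ is zonal.

If $L$ and $L'$ are non-isomorphic simple modules, $\operatorname{Hom}(L',L)$ has no trivial summand. Then $\Xi(\Phi,\Psi)^\natural$ is a combination of $P_\mu$ with $\mu\ne0$. This gives the second claim.

Finally, $\Xi(\Phi,\Psi)(K_{h-\rho})=\operatorname{tr}\big(\Phi(K_{h-\rho})\Psi(K_{-h-\rho})\big)$. Insert (2) and use
$$-2(\rho,\theta\eta)=(\rho,\hat\eta)-2(\rho_\bullet,\eta),$$
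which follows from $\rho+\theta\rho=2\rho_\bullet$. We obtain (6) with $d=\sum_{\hat\eta=y}q^{-2(\rho_\bullet,\eta)}$. This sum is nonzero, and it is independent of $y$ because $W$ fixes $\rho_\bullet$. ∎

**Lemma 6.** *For each $i\in I_\circ$ and $y\in O$, the part of the sum (6) indexed by the set $\{y,s_iy\}$ is $s_i$-invariant.*

*Proof.* Let $I'$ be the union of the connected components of $I_\bullet\cup\{i,\tau i\}$ that meet $\{i,\tau i\}$. It is an irreducible Satake diagram whose system $R$ is $\{\pm a_i\}$. Let $U'$ be generated by all $K_h$ and the $E_j,F_j$ with $j\in I'$. Let $B'\subset B$ be the coideal subalgebra of this subdiagram.

Let $\varphi$ be any $B'$-biinvariant matrix coefficient of $U'$. A simple $U'$-module is a simple module for the subdiagram, twisted by a weight $\zeta$ orthogonal to all $\alpha_j$, $j\in I'$. The difference $\rho-\rho_{I'}$ is also orthogonal to these roots. By Theorem Z for $I'$, the polynomial $\varphi^\natural$ is therefore a combination of terms $e^\zeta P$, with $P$ a symmetric rank-one Macdonald polynomial. Hence $\varphi^\natural$ is invariant under the orthogonal reflection in $a_i$.

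The orbit $O$ lies on a sphere, so $O\cap(y+\mathbb Za_i)=\{y,s_iy\}$. It follows that $V'=V[y]+V[s_iy]$ is a direct summand of $V$ over $U'$. Restrict $\Phi$ and $\Psi$ to $U'$ and take their $V'$-blocks. These are spherical functions for $(U',B',V')$.

By the computation in Lemma 5, the trace pairing of these two blocks is $B'$-biinvariant. Its shifted restriction is $d$ times the stated partial sum. ∎

**Proof of (3).** If $s_iy=y$, apply Lemma 6 with $\Psi=\Pi'$.

Suppose that $(y,a_i^\vee)=1$. Write $f=f_y$, $g=f_{s_iy}$, $s=s_i$, $t=t_i$ and $z=e^{a_i}$. Apply Lemma 6 with $\Psi=\Pi'$ and with $\Psi=\Pi$. By (5), both $f+tg$ and $e^{-y}(f+zg)$ are $s$-invariant. That is,
$$sf+t\,sg=f+tg,\qquad z\,sf+sg=f+zg .$$
Eliminating $sg$ gives $t(1-z)g=(t-1)f+(1-tz)\,sf$. This says $g=D_if$. ∎

Theorem 1(1) is proved.

## 5. Leading terms

For $\nu\in\Lambda_J^+$, let $m_\nu$ be the sum of the $e^{\nu'}$ over $\nu'\in W_J\nu$. Write $\nu'\prec\nu$ if
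$$\big(|\nu'|,\,|\nu'-\omega/2|\big)<\big(|\nu|,\,|\nu-\omega/2|\big)$$
in the lexicographic order. This relation depends only on the $W_J$-orbits of $\nu$ and $\nu'$. Let $A_{\prec\nu}$ be the finite-dimensional span of the $m_{\nu'}$ with $\nu'\prec\nu$.

**Proposition 7.** *Theorem 1(2) holds. The spaces $\mathcal E_{\lambda(\nu)}$, $\nu\in\Lambda_J^+$, are one-dimensional, and all other $\mathcal E_\lambda$ vanish. If $\Phi_\nu$ spans $\mathcal E_{\lambda(\nu)}$, then*
$$\Gamma_\pm\Phi_\nu\in\Bbbk^\times m_\nu+A_{\prec\nu}.\tag{7}$$

*Proof.* The stabilizers of $\omega$ and $w_0\omega$ are generated by simple reflections. So (3) shows that $\Gamma_\pm$ take values in $A_J$. By (3), any one $f_y$ determines all the others, and so $\Gamma_\pm$ are injective by Lemma 3(3). Linearity over zonal functions follows from (2) and the $W$-invariance of $\varphi^\natural$.

Let $\Phi\in\mathcal E_\lambda$, and suppose that $e^{\nu'}$ occurs in $\Gamma_+\Phi$ or in $\Gamma_-\Phi$. Apply (2) with $\eta=\varpi$ or $\eta=w_0\varpi$, respectively. In both cases $\nu'+\theta\varpi$ is a weight of $L(\lambda)$. Hence
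$$|\lambda(\nu')|\le|\lambda|,\quad\text{with equality only if }\lambda(\nu')=\lambda.\tag{8}$$
For each real $r$, both maps therefore give injections
$$\bigoplus_{|\lambda|\le r}\mathcal E_\lambda\longrightarrow\operatorname{span}\{m_\nu:\nu\in\Lambda_J^+,\ |\lambda(\nu)|\le r\}.$$

By Lemma 4 and the isomorphism $\kappa$, the spaces $\mathcal E_{\lambda(\nu)}$ are nonzero and distinct for distinct $\nu\in\Lambda_J^+$. Comparing dimensions shows that these injections are bijective. It also proves the claims about $\dim\mathcal E_\lambda$.

By (8) and Lemma 4(1), the only terms of $\Gamma_\pm\Phi_\nu$ besides $m_\nu$ are $m_{\nu'}$ with $|\lambda(\nu')|<|\lambda(\nu)|$. The coefficient of $m_\nu$ is nonzero, since otherwise $\Gamma_\pm\Phi_\nu$ would lie in the image for a smaller $r$. Moreover,
$$|\lambda(\nu')|^2=|\nu'-\omega/2|^2+|(\varpi+\theta\varpi)/2|^2 .$$
So the other terms satisfy $|\nu'-\omega/2|<|\nu-\omega/2|$.

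It remains to show that they satisfy $|\nu'|\le|\nu|$. Since $\mathcal E_{\lambda(\nu)}$ is one-dimensional, we may write $\Phi_\nu(u)=\sigma u\iota\kappa^{-1}$, where $\iota$ is the invariant vector of the submodule $L(\mu)$ in Lemma 4(2). The weights occurring in $\iota\kappa^{-1}v_\eta$ are of the form $\theta\eta+\xi$, with $\xi$ a weight of $L(\mu)$. So every exponent of every $f_y(\Phi_\nu)$ has length at most $|\mu|=|\nu|$. ∎

## 6. Orthogonality

Put
$$C=\prod_{a\in R^+\setminus R_J}\frac{1-t_ae^{-a}}{1-e^{-a}}.$$
This rational function is $W_J$-invariant.

**Proposition 8.** *For all $\Phi,\Psi\in\mathcal E(V)$,*
$$\Xi(\Phi,\Psi)^\natural=d\,q^{(\rho,\omega)}\sum_{w\in W/W_J}w\big(\Gamma_+\Phi\cdot\overline{\Gamma_-\Psi}\cdot C\big).\tag{9}$$

*Proof.* Put $f=\Gamma_+\Phi$ and $g=\Gamma_-\Psi$. For $y=w\omega$, write $f^y=wf$ and $g^y=wg$. Thus $f_\omega(\Phi)=f^\omega$ and $f_{w_0\omega}(\Psi)=g^{w_0\omega}$.

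Let $\operatorname{ht}(y)$ be the height of $\omega-y$ with respect to the simple roots of $R$. A simple reflection changes this height by at most one. Each $y\in O$ is reached from $\omega$ by simple reflections that raise the height at every step. It is reached from $w_0\omega$ by simple reflections that lower the height at every step.

Apply (3) along such paths and expand using (1). This gives
$$f_y(\Phi)=\sum_{y'}A_{y,y'}f^{y'},\qquad f_y(\Psi)=\sum_{y''}A'_{y,y''}g^{y''},$$
with rational coefficients independent of $\Phi$ and $\Psi$. Clearly $A_{\omega,y'}=\delta_{\omega,y'}$.

At least $n=\operatorname{ht}(w_0\omega)$ simple reflections are needed to move $w_0\omega$ to $\omega$. Hence $A'_{y,\omega}=0$ for $y\ne\omega$.

To compute $A'_{\omega,\omega}$, write $w_0\omega=s_{i_n}\cdots s_{i_1}\omega$ along a path as above. Then $f_\omega(\Psi)=D_{i_1}^{-1}\cdots D_{i_n}^{-1}g^{w_0\omega}$. Only the term containing all $n$ reflections contributes, so
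$$A'_{\omega,\omega}=\prod_{j=1}^n\frac{1-t_{b_j}e^{b_j}}{1-e^{b_j}},\qquad b_j=s_{i_1}\cdots s_{i_{j-1}}a_{i_j}.$$
The word $s_{i_n}\cdots s_{i_1}$ is a reduced word for the shortest element taking $\omega$ to $w_0\omega$. Its inversion set $\{b_j\}$ is $R^+\setminus R_J$. Thus $\overline{A'_{\omega,\omega}}=C$.

Substituting in (6), we find
$$\Xi(\Phi,\Psi)^\natural=\sum_{y',y''}H_{y',y''}f^{y'}\overline{g^{y''}},\qquad H_{y',\omega}=\delta_{y',\omega}\,d\,q^{(\rho,\omega)}C,$$
where the rational functions $H_{y',y''}$ do not depend on $\Phi,\Psi$.

By Proposition 7, $f$ and $g$ range independently over all of $A_J$. Take $f=e^{j\omega}$ and $g=e^{l\omega}$ with $0\le j,l<|O|$. Vandermonde's determinant shows that the coefficients in an expansion of this form are unique.

The left side is always $W$-invariant, by Lemma 5 and Theorem Z. Uniqueness therefore gives $H_{wy',wy''}=wH_{y',y''}$ for all $w\in W$. Since $W$ is transitive on $O$, the known values $H_{y',\omega}$ determine all of $H$. This gives (9). ∎

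**Corollary 9.** *For distinct $\nu,\nu'\in\Lambda_J^+$ we have $\langle\Gamma_+\Phi_\nu,\Gamma_-\Phi_{\nu'}\rangle=0$.*

*Proof.* Call the two polynomials $f$ and $g$. The denominators of $C$ cancel against $\nabla$. Lemma 5 and (9) therefore give $\operatorname{ct}(f\bar gC\nabla)=0$.

By Macdonald's identity [M2], the sum
$$\sum_{w\in W_J}w\prod_{a\in R_J^+}\frac{1-t_ae^{-a}}{1-e^{-a}}$$
is a constant, namely the Poincaré polynomial of $W_J$. Averaging over $W_J$ shows that $\operatorname{ct}(f\bar g\Delta)$ is a constant multiple of $\operatorname{ct}(f\bar gC\nabla)$. ∎

**Lemma 10.** *The polynomial $P_\nu^J$ is the unique $f\in m_\nu+A_{\prec\nu}$ with $\langle f,A_{\prec\nu}\rangle=0$. The polynomial $(P^J_\nu)^\circ$ is the unique $g\in m_\nu+A_{\prec\nu}$ with $\langle A_{\prec\nu},g\rangle=0$.*

*Proof.* A step $\xi\mapsto s_a\xi$ as in (M1) preserves $|\xi|$. It either has $a\in R_J$, or it strictly increases $(\xi,\omega)$ and so strictly decreases $|\xi-\omega/2|$. By (M1) and (M3), both $P^J_\nu$ and $(P^J_\nu)^\circ$ lie in $m_\nu+A_{\prec\nu}$.

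It follows that $A_{\prec\nu}$ is spanned by the $P^J_{\nu'}$ with $\nu'\prec\nu$, and also by the corresponding $(P^J_{\nu'})^\circ$. Now (M2) and (M3) give the two orthogonality properties.

For uniqueness, we show that every finite matrix $(\langle m_\xi,m_{\xi'}\rangle)$, with rows and columns indexed by the same subset of $\Lambda_J^+$, is nonsingular. At $q^{-1}=0$ we have $\Delta=\prod_{a\in R^+}(1-e^a)$. The specialized matrix is block triangular for the grading by $(\xi,\omega)$. By Weyl's denominator formula, its diagonal blocks have entries
$$\operatorname{ct}\Big(m_\xi\overline{m_{\xi'}}\prod_{a\in R_J^+}(1-e^a)\Big)=\frac1{|W_J|}\operatorname{ct}\Big(m_\xi\overline{m_{\xi'}}\prod_{a\in R_J}(1-e^a)\Big).$$
The last weight is positive almost everywhere on the compact torus. So these blocks are positive definite. ∎

**End of the proof of Theorem 1.** By (7), the $\Gamma_-\Phi_{\nu'}$ with $\nu'\prec\nu$ span $A_{\prec\nu}$. Corollary 9 gives $\langle\Gamma_+\Phi_\nu,A_{\prec\nu}\rangle=0$. By (7) and Lemma 10, $\Gamma_+\Phi_\nu$ is a nonzero multiple of $P_\nu^J$. Exchanging the roles of $\Gamma_+$ and $\Gamma_-$ shows that $\Gamma_-\Phi_\nu$ is a nonzero multiple of $(P^J_\nu)^\circ$. The bijection in (3) of the theorem follows from Lemma 4(1) and Proposition 7. ∎

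## 7. Proof of Theorem 2

### 7.1. The listed modules are admissible

Condition (A1) is clear. In (a) and (d) we have $\theta=-1$ and $\Lambda=2X$, so (A3) is clear as well.

**(a)** Weights are indexed by $r$-subsets of $\{1,\dots,n\}$. Two are congruent modulo $2X$ only if the subsets are equal or complementary. The second possibility is excluded by $2r\ne n$.

**(b)** Here $\hat\epsilon_{2j-1}=\hat\epsilon_{2j}=\epsilon_{2j-1}+\epsilon_{2j}$. These vectors form a minuscule orbit and span $\Lambda$. No nonzero difference $\epsilon_j-\epsilon_l$ lies in their span.

**(c)** Here $\theta$ negates the first $p$ coordinates and fixes the others, so $\Lambda=2\mathbb Z^p+\mathbb Z(\epsilon_1+\dots+\epsilon_p)$. The vectors $\hat\eta$ have the form $\pm\epsilon_1\pm\dots\pm\epsilon_p$ and form a minuscule orbit. Two half-spin weights differ by $\pm1$ in an even number of coordinates. Since $p$ is odd, (A2) holds.

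**(d)** Distinct weights have squared distance 2 or 4. Nonzero vectors of $2X$ have squared length at least $16/3$.

**(e)** Here $\theta(\xi,\xi')=(-\xi',-\xi)$, and $\Lambda$ is the diagonal. Both (A2) and (A3) are immediate.

### 7.2. Classification of the K-types

Let $G$ be the compact simply connected group of an irreducible symmetric pair. Let $K=G^\theta$, let $\mathfrak a$ be a Cartan subspace, and let $M=Z_K(\mathfrak a)$.

**Proposition 11.** *Let $\gamma$ be an irreducible $K$-module that is multiplicity-free over $M$. Suppose that $W$ is transitive on its $M$-types, with a proper parabolic stabilizer. Then the pair is in the table, and $\gamma$ is the restriction of the classical version of a listed module.*

*Proof.* The module $\gamma$ is nontrivial, and the hypothesis implies:

$(*)$ *The stabilizer of each $M$-type of $\gamma$ fixes a nonzero vector of $\mathfrak a$.*

Suppose that $\theta=\operatorname{Ad}(g)$ is inner. Then $g$ lies in the centre of $K$ and acts by $-1$ on $\mathfrak a$. So $-1\in W$ fixes every $M$-type, contradicting $(*)$.

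Thus $\theta$ is outer. By Cartan's classification, the pair is one of those in (a)–(e), or it is $(\mathfrak e_6,\mathfrak f_4)$.

**Case (e).** Here $M$ is a maximal torus of $K$. The weights of $\gamma$ form one orbit, so $\gamma$ is minuscule.

**Case (a).** Here $M$ is the diagonal subgroup of $SO(n)$. We have $M=M_3\times M'$, where $M_3$ is the diagonal subgroup of $SO(3)$, of order 4, and $M'$ is the centralizer of $SO(3)$ in $M$.

Decompose $\gamma$ under $SO(3)\times M'$. Multiplicity-freeness forces each $SO(3)$-constituent to have dimension at most 4, hence spin at most 1. So the first coordinate of the highest weight of $\gamma$ is at most 1.

Thus $\gamma$ is $\bigwedge^r\mathbb C^n$ with $0<r<n/2$, or one of the halves of $\bigwedge^{n/2}\mathbb C^n$. In the latter case the stabilizers are conjugate to $S_{n/2}\wr S_2$, contradicting $(*)$.

**Case (b).** The case $n=2$ is contained in (c), so let $n\ge3$. The group $M=SU(2)^n$ contains a maximal torus of $K$, and $W$ permutes its factors. Comparing central characters of the $M$-types shows that all weights of $\gamma$ have the same number of odd coordinates.

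Every nontrivial irreducible module other than the vector module has among its weights either both $0$ and $\epsilon_1+\epsilon_2$, or both $\epsilon_1$ and $\epsilon_1+\epsilon_2+\epsilon_3$. Hence $\gamma$ is the vector module.

**The pair $(\mathfrak e_6,\mathfrak f_4)$.** Here $M=\operatorname{Spin}(8)$. Every nontrivial irreducible $F_4$-module has both zero and the short roots among its weights. The centre of $M$ acts trivially on the zero weight space and nontrivially on the short root spaces. This contradicts transitivity.

**Case (d).** The character group of $M$ is $X/2X$. Its $W$-orbits have sizes 1, 27 and 36, and the last consists of the classes of roots. The stabilizer of such a class contains $W(A_1\times A_5)$, contradicting $(*)$.

So $\dim\gamma=27$. The only irreducible $\mathfrak{sp}_8$-module of this dimension is the restriction of the listed module.

**Case (c).** Put $p'=2m-p=p+2\ell$. Let $z$ generate the kernel of $\operatorname{Spin}(2m)\to SO(2m)$. Then
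$$M/\langle z\rangle=Q\times SO(2\ell),\qquad Q\cong(\mathbb Z/2)^{p-1}.$$
The group $W$ acts on $SO(2\ell)$-types through conjugation by $O(2\ell)$. The sign changes in $W$ act trivially on $Q$, and they have no common nonzero fixed vector in $\mathfrak a$.

Suppose that $z$ acts trivially on $\gamma$. Branching through $SO(2\ell+1)$ shows that $\gamma$ contains an $SO(2\ell)$-type whose highest weight has last coordinate zero. (For $\ell=0$ there is nothing to check.) An $M$-type lying over it is fixed by all sign changes, contradicting $(*)$. So $z$ acts by $-1$, and $\gamma=\gamma_1\boxtimes\gamma_2$ has half-integral weights.

Suppose that $\ell>0$. Let $(\lambda_j)$ be the highest weight of the $\operatorname{Spin}(p')$-module $\gamma_2$, extended by $\lambda_j=\frac12$ for $j>(p'-1)/2$. By the interlacing rules, its restriction to $H=\operatorname{Spin}(2\ell)$ contains the types
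$$(\lambda_1,\dots,\lambda_\ell)\quad\text{and}\quad(\lambda_{p+1},\dots,\lambda_{p+\ell}).$$
Transitivity forces these two types to agree. Since the $\lambda_j$ weakly decrease, we get $\lambda_1=\lambda_{p+\ell}=\frac12$.

So every $H$-type in $\gamma$ is one of the half-spin modules $S^\pm$. Being multiplicity-free, $\gamma|_M$ embeds in $\operatorname{Ind}_H^M(S^+\oplus S^-)$. Therefore
$$\dim\gamma\le2^{p-1}\cdot2^\ell=2^{m-1}.$$
For $\ell=0$, the same bound follows by inducing the nontrivial character of $\langle z\rangle$.

The group $K$ has rank $m-1$, and $\gamma$ has all $2^{m-1}$ weights $(\pm\frac12,\dots,\pm\frac12)$. So it has no other weights. Hence $\gamma$ is the product of the two spin modules, which is the restriction of a half-spin module of $G$. ∎

### 7.3. The conjecture

Let $(U,B,\gamma)$ satisfy the hypothesis of the conjecture. For a semisimple pair, everything factors over the irreducible components, so assume that the pair is irreducible. The case $W_J=W$ is proved in [MS]. Suppose that $W_J\ne W$.

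We use two known facts.

* For a quantum commutative triple, the multiplicity of $\gamma$ in $L(\lambda)$ equals the corresponding classical multiplicity [MS, §1.2].
* For a classical commutative triple of a symmetric pair, the $K$-type is multiplicity-free over $M$ [D].

Proposition 11 therefore applies to the classical limit of $\gamma$. The pairs in the table are non-Hermitian and have reduced $R$, so their coideal subalgebras all have the form in §2.1. By the first fact, $\gamma$ occurs in a listed module $V$ of the same dimension. Hence $\gamma\cong V|_B$.

The classical $M$-types of $V$ are the spaces $V[y]$. They are pairwise non-isomorphic by (A2), because $M$ contains the $\theta$-fixed subgroup of the maximal torus, whose character group is $X/\Lambda$. So the stabilizers in the conjecture are those of the points of $O$.

The standard parabolic subgroups among them are the stabilizers of $\omega$ and $w_0\omega$. Theorem 1 gives the required identification for the first. For the second, apply it to the admissible module $V^\theta$, which is isomorphic to $V$ over $B$. This proves Theorem 2. ∎
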